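\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Finite Bases of Identities and Monomial Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, over every infinite field of positive characteristic, a finite dimensional representation of a group whose identities have no finite basis. This answers the finite basis problem for finite dimensional group representations in the negative. The examples are absolutely irreducible, and a subgroup of finite index acts by diagonal matrices.
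\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $F$ be a free group of countably infinite rank. Suppose that a group $G$ acts linearly on a $k$-vector space $V$. An element $f$ of the group algebra $kF$ is an \textbf{identity} of this representation if it acts as zero on $V$ under every homomorphism $F \to G$. The identities form a two-sided ideal $\Id(V,G)$ which is \textbf{fully invariant}, meaning that it is stable under the endomorphisms of $F$. The representation is \textbf{finitely based} if $\Id(V,G)$ is finitely generated as a fully invariant ideal.

These notions are the subject of the theory of varieties of group representations, due to Plotkin and his school \cite{PV} \cite{V}. One of its main results is the following counterpart of the Oates--Powell theorem on the laws of finite groups \cite{OP}.

\begin{thm}[Vovsi and Nguyen Hung Shon \cite{VN}; see also \cite{V}]
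Every representation of a finite group over a field is finitely based.
\end{thm}

The finite basis problem for finite dimensional representations asks whether it is enough for $V$ to be finite dimensional. Krasil'nikov obtained a positive answer for triangulable representations \cite{K}. Fully invariant ideals which are not finitely generated are known to exist (see, for example, \cite{GK}). To our knowledge, however, none has been shown to come from a finite dimensional representation. Our main result provides such examples in every positive characteristic.

If $H$ is a finite group and $\Lambda$ is a subgroup of $k^\times$, then the wreath product $\Lambda \wr H$ acts on $k^H$ by monomial matrices. We call this its \textbf{monomial representation}.

\begin{thmab}\label{main}
For every prime $p$ there is a finite solvable group $H$ with the following property. If $k$ is a field of characteristic $p$ and $\Lambda$ is an infinite subgroup of $k^\times$, then the monomial representation of $\Lambda \wr H$ is not finitely based.
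\end{thmab}

Together with the theorem of Vovsi and Nguyen Hung Shon, this settles the problem in positive characteristic: all finite dimensional representations over $k$ are finitely based if and only if $k$ is finite. The representations of Theorem \ref{main} are absolutely irreducible, and they are diagonal on a subgroup of finite index. Thus the positive results for finite groups and for triangulable groups cannot be combined. If $k$ is not algebraic over $\Fp$, then one may take $\Lambda \cong \Z$, so that the group is finitely generated. If $k$ is algebraic over $\Fp$, then the group is locally finite.

The closest earlier result that we know concerns laws of groups. It was recently shown in \cite{MP}, answering a question of Shmel'kin, that there is a matrix group over every infinite field whose laws have no finite basis. That theorem does not decide the present question. A law $g = 1$ is an identity $g - 1$ with only two terms, and infinitely many independent laws might all follow from finitely many longer identities. In fact the number of terms is the quantity we control. Define the \textbf{length} of an element of $kF$ to be the number of elements of $F$ which appear in it.

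\begin{thmab}\label{indep}
Let $(V,G)$ be one of the representations of Theorem \ref{main}, let $r \geq 1$, and let $I_r$ be the span of its identities of length $\leq r$. Then there is an infinite set of identities of $(V,G)$, none of which belongs to the fully invariant ideal generated by $I_r$ and the others. In particular, there are continuum many fully invariant ideals between $I_r$ and $\Id(V,G)$.
\end{thmab}

Our identities are indexed by long cycles. They hold because the $p \times p$ identity matrix is a commutator in characteristic $p$. We detect them by cutting the cycle open, which is the modified trace construction of Geer, Kujawa, and Patureau-Mirand \cite{GKP} for the Steinberg module of $\SL_2$. The use of long cycles to obstruct finite generation in characteristic $2$ goes back to Vaughan-Lee \cite{VL}. It also appears in Ganapathy's non-noetherian $\GL$-algebras \cite{G}, which build on work of Draisma, Krasilnikov, and Krone. Our calculations in wreath products are a form of the Magnus embedding and the Fox calculus. All that we need from these sources is proven below.

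Note that our group $H$ is very large, and we have made no attempt to shrink it. We make no claims about characteristic $0$, or about connected algebraic groups.

\section{Background and Notation}

Throughout the paper, $k$ is a field of characteristic $p > 0$ and $\Lambda \leq k^\times$ is an infinite subgroup. Commutators in groups are $[a,b] = aba^{-1}b^{-1}$.

\subsection{Identities of Monomial Representations}

Length cannot increase when one multiplies by an element of $F$, or applies an endomorphism of $F$. This proves the following.

\begin{lemma}\label{length}
For any representation $(V,G)$, the span $I_r$ of the identities of length $\leq r$ is a fully invariant ideal. If the representation is finitely based, then $\Id(V,G) = I_r$ for some $r$.
\end{lemma}

\begin{definition}
Let $H$ be a finite group and $R$ a commutative $k$-algebra. We let functions $\delta : H \to R^\times$ and elements $h \in H$ act on functions $\eta : H \to R$ by
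\[
(\delta\eta)(x) = \delta(x)\eta(x), \qquad (h\eta)(x) = \eta(xh).
\]
These operators generate $R^\times \wr H$, and $(h\delta h^{-1})(x) = \delta(xh)$. We call the operators $\delta$ \textbf{diagonal}. The monomial representation of $\Lambda \wr H$ is obtained by taking $R = k$ and requiring $\delta$ to take values in $\Lambda$.
\end{definition}

\begin{lemma}\label{dense}
An identity of the monomial representation of $\Lambda \wr H$ acts as zero on $R^H$ under every homomorphism $F \to R^\times \wr H$.
\end{lemma}

\begin{proof}
Fix the images in $H$ of the finitely many generators which occur in the identity. Its matrix entries are then Laurent polynomials over $k$ in the values of their diagonal parts. These polynomials vanish on a Cartesian power of the infinite set $\Lambda$, and so they are zero.
\end{proof}

\subsection{Brackets and Polynomial Functions}\label{brackets}

Fix $n \geq 4$, and set $\omega = 2p-2$. We will work with polynomials over $\Fp$ in the variables
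\[
u_1,v_1,\ldots,u_n,v_n,\ \xi_1,\xi_2,\xi_3,
\]
and with the functions which they define on $\Omega = \Fp^{2n+3}$. Give $u_i$ and $v_i$ \textbf{weight} $1$, and give each $\xi_a$ weight $\omega$. We write
\[
[ij] = u_iv_j - v_iu_j, \qquad y_{ij} = [ij]^{p-1}, \qquad \epsilon_i = (u_iv_i)^{p-1}.
\]
A \textbf{bracket monomial} is a formal product of brackets $[ij]$ with $i \neq j$. We view it as a directed multigraph on $\{1,\ldots,n\}$, with one edge for each factor.

Every function $\Omega \to k$ is given by a unique polynomial whose exponents are all less than $p$. We write $\int E$ for the coefficient of
\[
\mu = \xi_1\xi_2\xi_3\,\epsilon_1\cdots\epsilon_n
\]
in this reduced form of the function $E$. The monomial $\mu$ has weight $(n+3)\omega$, and replacing the $p$-th power of a variable by the variable lowers weight. Therefore, if $E$ is given by any polynomial of weight $\leq (n+3)\omega$, then $\int E$ is the coefficient of $\mu$ in that polynomial.

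\begin{definition}\label{standard}
The \textbf{standard elements of type $0$} are the monomials of degree $3$ in $\xi_1,\xi_2,\xi_3$, and the monomials of degree $< 3\omega$ in the $u_i$ and $v_i$. The \textbf{standard elements of type $1$} are $\xi_1,\xi_2,\xi_3$, and the bracket monomials with $p-1$ edges.

We write $W_0$ for the $k$-span of the functions defined by standard elements of type $0$. For $1 \leq i \leq n$, we write $W_i$ for the $k$-span of those defined by standard elements of type $1$.
\end{definition}

We will need three facts about $\SL_2 = \SL_2(\overline{\Fp})$.

\begin{lemma}\label{sl2}\leavevmode
\begin{enumerate}
\item On binary forms of degree $\omega$ in $u,v$, the coefficient of $(uv)^{p-1}$ is an $\SL_2$-invariant functional.
\item An invariant polynomial in two vectors, which is homogeneous of degree $p-1$ in each, is a multiple of $[12]^{p-1}$.
\item An invariant polynomial $\Theta$ in four vectors, which is homogeneous of degree $p-1$ in each, satisfies $\Theta(a,a',b,b') = \Theta(b,b',a,a')$.
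\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $(u^p,v^p)$ is stable under $\SL_2$, and in degree $\omega$ the quotient by it is spanned by $(uv)^{p-1}$. As $\SL_2$ has no nontrivial characters, this proves the first statement. The second holds because $\SL_2$ is transitive on pairs of vectors with a given nonzero determinant.

For the third, a general quadruple of vectors can be moved to $(1,0)$, $(0,1)$, $(1,1)$, $(1,t)$ by applying $\SL_2$ and rescaling each vector. Thus $\Theta$ is determined by its value on this quadruple, which is a polynomial in $t$ of degree $\leq p-1$. The invariants
\[
([12][34])^{j}\,([13][24])^{p-1-j}, \qquad 0 \leq j \leq p-1,
\]
take the values $\pm(t-1)^j$. It follows that $\Theta$ is a linear combination of them, and each has the required symmetry.
\end{proof}

\section{Cycles and Identities of Monomial Representations}

We begin with a relation among products of $n+1$ standard elements. We then construct a multilinear form which does not respect this relation, although it respects all relations involving few factors. Following this, we translate both into statements about $kF$.

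\subsection{A Relation for Long Cycles}

\begin{proposition}\label{cycle}
As a function on $\Omega$, the product $y_{12}y_{23}\cdots y_{n1}$ is equal to a sum
\[
\sum_l c_l\, E_l\, Y_{l,1}\cdots Y_{l,n-3},
\]
where $c_l \in \Fp$, each $E_l$ is a monomial of degree $< 3\omega$ in the $u_i$ and $v_i$, and each $Y_{l,j}$ is one of $y_{12},\ldots,y_{n1}$.
\end{proposition}

\begin{proof}
Set $m_i(a) = u_a^iv_a^{p-1-i}$ for $0 \leq i \leq p-1$. For a $p \times p$ matrix $M$ over $\Fp$, define
\[
y^M_{ab} = \sum_{i,j=0}^{p-1} M_{ij}\,m_i(a)\,m_{p-1-j}(b).
\]
Since $(\alpha-\beta)^{p-1} = \sum_i \alpha^i\beta^{p-1-i}$ in characteristic $p$, the identity matrix gives $y^1_{ab} = y_{ab}$. Modulo $(u_b^p,v_b^p)$, the product $m_{p-1-j}(b)m_{j'}(b)$ is $\epsilon_b$ if $j = j'$, and is zero otherwise. Therefore,
\begin{equation}\label{compose}
y^M_{ab}\,y^N_{bc} \equiv \epsilon_b\, y^{MN}_{ac} \pmod{u_b^p,\ v_b^p}.
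\end{equation}
In particular, if $MN = M'N'$, then the function $y^M_{ab}y^N_{bc} - y^{M'}_{ab}y^{N'}_{bc}$ is given by a polynomial of degree $< 2\omega$.

Write $C(M_1,\ldots,M_n) = y_{12}^{M_1}y_{23}^{M_2}\cdots y_{n1}^{M_n}$. Let $A$ and $B$ be the matrices of $d/dt$ and of multiplication by $t$ on $\Fp[t]/(t^p)$. Then $AB - BA = 1$, and so
\[
y_{12}\cdots y_{n1} = C(AB,1,\ldots,1) - C(BA,1,\ldots,1).
\]
We connect the two terms on the right by carrying $B$ around the cycle:
\begin{align*}
(AB,1,\ldots,1) &\to (A,B,1,\ldots,1) \to (A,1,B,\ldots,1) \to \cdots\\
&\to (A,1,\ldots,1,B) \to (BA,1,\ldots,1).
\end{align*}
Each step changes two cyclically adjacent matrices while preserving their product. All the remaining matrices are $1$, with the possible exception of the first. The change in $C$ at each step is therefore a function of degree $< 3\omega$, multiplied by $n-3$ of the factors $y_{12},\ldots,y_{n1}$. Summing over the steps finishes the proof.
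\end{proof}

\subsection{A Modified Trace}

Let $\Gamma$ be a bracket monomial in which all $n$ vertices have valence $\omega$. A \textbf{cut} of $\Gamma$ is a choice of a vertex $a$, and of $p-1$ of the half-edges at $a$. Given a cut, split $a$ into two vertices $a'$ and $a''$, attaching the chosen half-edges to $a'$ and the others to $a''$. Take the coefficient of $\prod_{i \neq a}\epsilon_i$ in the resulting polynomial. By the first two parts of Lemma \ref{sl2}, this coefficient is a scalar multiple of $[a'a'']^{p-1}$. We denote the scalar by $\tr(\Gamma)$.

\begin{lemma}\label{cut}
The scalar $\tr(\Gamma)$ does not depend on the cut. Moreover,
\[
\tr(y_{12}\cdots y_{n1}) = 1.
\]
\end{lemma}

\begin{proof}
It is enough to compare cuts at two distinct vertices $a$ and $b$. Make both cuts, and let $\Theta(a',a'',b',b'')$ be the coefficient of $\prod_{i \neq a,b}\epsilon_i$. This is an invariant of degree $p-1$ in each argument. The scalar attached to the first cut is read from the coefficient of $\epsilon_b$ in $\Theta(a',a'',b,b)$. The scalar attached to the second is read from the coefficient of $\epsilon_a$ in $\Theta(a,a,b',b'')$. They agree by the third part of Lemma \ref{sl2}.

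For the last claim, cut the cycle at the vertex $1$ so as to obtain a path, and apply (\ref{compose}) at every other vertex.
\end{proof}

We set $\tr(\Gamma) = 0$ if some vertex of $\Gamma$ does not have valence $\omega$. For a standard element $E_0$ of type $0$ and standard elements $E_1,\ldots,E_n$ of type $1$, define
\[
\beta(E_0,E_1,\ldots,E_n) = \tr(E_1\cdots E_n)
\]
if $E_0 = \xi_1\xi_2\xi_3$ and $E_1,\ldots,E_n$ are all bracket monomials. In every other case define $\beta$ to be $0$.

\begin{proposition}\label{local}
The function $\beta$ defines a multilinear form on $W_0 \times \cdots \times W_n$. Suppose that $S \subseteq \{1,\ldots,n\}$ has $|S| \leq n/2$, and fix $E_i \in W_i$ for all $i \notin S \cup \{0\}$. Then there is a function $\rho : \Omega \to k$ such that
\begin{equation}\label{localeq}
\beta(E_0,\ldots,E_n) = \int \rho\, E_0 \prod_{i \in S}E_i
\end{equation}
for all choices of the remaining arguments.
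\end{proposition}

\begin{proof}
We first prove (\ref{localeq}) for standard elements. If one of the fixed arguments is some $\xi_a$, take $\rho = 0$. Otherwise their product is a bracket monomial $\Gamma_0$ with at least $n(p-1)/2$ edges, and so some vertex $a$ has valence $\geq p-1$ in $\Gamma_0$. Choose $p-1$ half-edges of $\Gamma_0$ at $a$. Substitute $(1,0)$ for $(u_a,v_a)$ in the corresponding brackets, and multiply the result by $u_a^{p-1}$. Call this polynomial $\rho$. It has the same degree as $\Gamma_0$ at every vertex.

The polynomial $\rho E_0\prod_{i\in S} E_i$ has weight $\leq (n+3)\omega$, so the right side of (\ref{localeq}) is its coefficient of $\mu$. If $E_0$ is a monomial in the $u_i$ and $v_i$, then the weight is too small, and this coefficient is zero. If $E_0$ is a cubic monomial in the $\xi_a$, then the coefficient vanishes unless $E_0 = \xi_1\xi_2\xi_3$, every $E_i$ with $i \in S$ is a bracket monomial, and all vertices of $\Gamma = E_1\cdots E_n$ have valence $\omega$.

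In this remaining case our chosen half-edges form a cut of $\Gamma$. If $P$ is a form of degree $p-1$, then the coefficient of $\epsilon_a$ in $u_a^{p-1}P(u_a,v_a)$ is $P(0,1)$. The coefficient of $\mu$ is therefore the value of $\tr(\Gamma)[a'a'']^{p-1}$ at $a' = (1,0)$ and $a'' = (0,1)$, which is $\tr(\Gamma)$. This proves (\ref{localeq}) for standard elements.

Taking $|S| \leq 1$, we see that $\beta$ respects every linear relation among the functions in any one argument, when the other arguments are standard. It therefore extends to a multilinear form. The general case of (\ref{localeq}) follows by linearity.
\end{proof}

The next statement is what allows us to handle all short identities at once.

\begin{proposition}\label{short}
Let $r \leq n/2$. For $1 \leq j \leq r$ and $0 \leq i \leq n$, let $c_j \in k$ and $E_{ji} \in W_i$. Assume that
\[
\sum_{j=1}^r c_j\prod_{i \in S}E_{ji} = 0
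\]
as a function on $\Omega$, for every $S \subseteq \{0,\ldots,n\}$. Then $\sum_j c_j\,\beta(E_{j0},\ldots,E_{jn}) = 0$.
\end{proposition}

\begin{proof}
For $S \subseteq \{1,\ldots,n\}$, consider the tensor
\[
\tau_S = \sum_j c_j\, E_{j0} \otimes \bigotimes_{i \in S}E_{ji}.
\]
If $S$ contains distinct indices $i_1,\ldots,i_r$, then for every $j$
\[
\bigotimes_{l=1}^r (E_{j,i_l} - E_{l,i_l}) = 0,
\]
because the factor with $l = j$ vanishes. Tensor this equation with the remaining factors of the $j$-th term of $\tau_S$, expand, and sum over $j$. This writes $\tau_S$ as a linear combination of tensors $\tau_{S'} \otimes \bigotimes_{i \in S\setminus S'}E'_i$, with $S' \subsetneq S$ and $E_i' \in W_i$.

By induction, $\tau_{\{1,\ldots,n\}}$ is a linear combination of such tensors with $|S'| < r$. Proposition \ref{local} shows that the value of $\beta$ on each of them has the form
\[
\int \rho \sum_j c_jE_{j0}\prod_{i \in S'}E_{ji},
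\]
and this is zero by assumption.
\end{proof}

\subsection{Multilinear Maps as Group Words}

In this section we show that any finite list of multilinear maps over $\Fp$ can be computed by words in a finite group. Let $F_0$ be the free group on $s,c,d,d',x_1,x_2,\ldots$.

\begin{proposition}\label{words}
Let $\Sigma$ and $Z$ be finite dimensional $\Fp$-vector spaces, and let $T_j : \Sigma^{\ell_j} \to Z$, for $1 \leq j \leq m$, be multilinear maps whose values span $Z$. We allow $\ell_j = 0$. Then there exist a finite solvable group $Q$, a function $\chi : Q \to Z$, and elements
\[
w_j(i_1,\ldots,i_{\ell_j}) \in [F_0,F_0], \qquad i_1,\ldots,i_{\ell_j} \geq 1,
\]
with the following properties.
\begin{enumerate}
\item For every homomorphism $\psi : F_0 \to Q$, there are a sequence $\sigma = (\sigma_1,\sigma_2,\ldots)$ in $\Sigma$ and a homomorphism $\iota : Z \to Q$ such that
\begin{equation}\label{wordeq}
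\psi(w_j(i_1,\ldots,i_{\ell_j})) = \iota\big(T_j(\sigma_{i_1},\ldots,\sigma_{i_{\ell_j}})\big)
\end{equation}
for all $j$ and all $i_1,\ldots,i_{\ell_j}$.
\item One can assign to each sequence $\sigma$ a homomorphism $\psi_\sigma : F_0 \to Q$ for which (\ref{wordeq}) holds with this $\sigma$, and with $\chi \circ \iota = \mathrm{id}_Z$. Moreover, for every $g \in F_0$, the function $\sigma \mapsto \chi(\psi_\sigma(g))$ is an $\Fp$-linear combination of the functions $\sigma \mapsto T_j(\sigma_{i_1},\ldots,\sigma_{i_{\ell_j}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first combine the $T_j$ into a single map. Set $\Sigma' = \Sigma \oplus \Fp e \oplus \Fp e'$, and let $\lambda$ and $\lambda'$ be the coefficients of $e$ and $e'$. Extend each $T_j$ to $\Sigma'$ using the projection $\pi:\Sigma' \to \Sigma$. Let $L = 2m+1+\max_j \ell_j$, and define
\[
\theta = \sum_{j=1}^m \lambda^{\otimes(2j-1)} \otimes \lambda' \otimes \lambda^{\otimes(L-2j-\ell_j)} \otimes T_j \ :\ (\Sigma')^{\otimes L} \to Z.
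\]
For any $a,a',a_1,\ldots,a_{\ell_j} \in \Sigma'$, we have in the tensor algebra
\begin{multline}\label{header}
\theta\big(a^{2j-2}(aa'-a'a)\,a^{L-2j-\ell_j}\,a_1\cdots a_{\ell_j}\big)\\
= \Delta\,\lambda(a)^{L-2-\ell_j}\,T_j(a_1,\ldots,a_{\ell_j}),
\end{multline}
where $\Delta = \lambda(a)\lambda'(a') - \lambda(a')\lambda'(a)$. Indeed, every summand of $\theta$ other than the $j$-th has $\lambda \otimes \lambda$ in positions $2j-1$ and $2j$, and this kills $aa'-a'a$. Formula (\ref{header}) also shows that $\theta$ is surjective.

Let $\cA$ be the quotient of the tensor algebra of $\Sigma'$ by $\ker\theta$ and all tensors of degree $> L$. We identify its degree $L$ part with $Z$. If $\cA_+$ is the ideal spanned by the elements of positive degree, then $U = 1+\cA_+$ is a finite $p$-group. Let $C$ be a cyclic group of prime order $q \neq p$, and regard $U \times C$ as a group of units of the group ring $\cA[C]$. We define $Q$ to be the set of pairs $(\gamma,b)$, with $\gamma \in U \times C$ and $b \in \cA[C]$, under the product
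\[
(\gamma,b)(\gamma',b') = (\gamma\gamma',\,b+\gamma b').
\]
This is a finite solvable group. Let $\chi(\gamma,b)$ be the degree $L$ part of the coefficient of $1 \in C$ in $b$.

Next we define the words. For a generator $x$ of $F_0$, write $\hat{x} = x^q - 1 \in \Z F_0$. Expand
\[
\hat{d}^{\,2j-2}(\hat{d}\hat{d}'-\hat{d}'\hat{d})\,\hat{d}^{\,L-2j-\ell_j}\,\hat{x}_{i_1}\cdots\hat{x}_{i_{\ell_j}} = \sum_g n_g\, g,
\]
and set
\[
w_j(i_1,\ldots,i_{\ell_j}) = \prod_g g\,[s,c^{|U|}]^{n_g}\,g^{-1},
\]
with the factors taken in any order.

Let $\psi : F_0 \to Q$ be arbitrary. The image of $c^{|U|}$ in $U \times C$ is central, so $\psi([s,c^{|U|}]) = (1,b)$ for some $b$. The image in $U \times C$ of any $q$-th power lies in $U$, so each $\hat{x}$ maps into $\cA_+$. Let $a,a',a_i \in \Sigma'$ be the degree one parts of the images of $\hat{d},\hat{d}',\hat{x}_i$. A product of $L$ elements of $\cA_+$ depends only on their degree one parts. Therefore (\ref{header}) gives
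\[
\psi(w_j(i_1,\ldots,i_{\ell_j})) = \big(1,\ \Delta\,\lambda(a)^{L-2-\ell_j}\,T_j(a_{i_1},\ldots,a_{i_{\ell_j}})\,b\big).
\]
Note that $L-2-\ell_j \geq 1$. If $\lambda(a) = 0$, we may take $\iota$ to be trivial. Otherwise we take $\sigma_i = \pi(a_i)/\lambda(a)$ and $\iota(z) = (1,\Delta\lambda(a)^{L-2}zb)$. This proves the first statement.

For the second, let $c_1$ generate $C$, and define $\psi_\sigma$ by $s \mapsto (1,1)$, $c \mapsto (c_1,0)$, and
\[
d \mapsto (1+q^{-1}e,0), \qquad d' \mapsto (1+q^{-1}e',0), \qquad x_i \mapsto (1+q^{-1}\sigma_i,0).
\]
Then $a = e$, $a' = e'$, $a_i = \sigma_i$, and $b = 1-c_1^{|U|}$. Since $c_1^{|U|} \neq 1$, we have $\chi(\iota(z)) = z$.

Finally, write $g \in F_0$ as a word in the generators. The second coordinate of $\psi_\sigma(g)$ is a signed sum, over the occurrences of $s^{\pm1}$, of the images in $U \times C$ of the preceding subwords. Each such image is the product of an element of $C$, which does not depend on $\sigma$, and a fixed noncommutative polynomial in $e$, $e'$, and the $\sigma_i$. Thus $\chi(\psi_\sigma(g))$ is a fixed linear combination of values of $\theta$ on monomials in these vectors. The values of $\lambda$ and $\lambda'$ on these vectors do not depend on $\sigma$, and $T_j$ vanishes if one of its arguments is $e$ or $e'$. The claim now follows from the definition of $\theta$.
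\end{proof}

\subsection{The Proof of Theorem \ref{main}}\label{proofmain}

Let $\Sigma = \Fp^3$ with coordinates $u,v,\xi$, and let $Z = \Fp z_0 \oplus \Fp z_1$. We apply Proposition \ref{words} to the multilinear maps
\begin{gather*}
\xi^{\otimes 3}\,z_0, \qquad (u^{\otimes i}\otimes v^{\otimes j})\,z_0 \quad (i+j<3\omega),\\
\xi\, z_1, \qquad (u\otimes v - v \otimes u)^{\otimes(p-1)}\,z_1.
\end{gather*}
We obtain a group $Q$ and a function $\chi = \chi_0z_0+\chi_1z_1$. Let $C'$ be a cyclic group of prime order not dividing $|Q|$, and define
\[
H = Q \times C'.
\]
This group depends only on $p$. We take $F$ to be the free group on the generators of $F_0$, together with further generators $c',t_0,t_1,\ldots$. The words
\[
b_i = [t_i,(c')^{|Q|}]
\]
are laws of $H$, since the $|Q|$-th powers in $H$ are central. For $w \in F_0$, set
\[
D_i(w) = \sum_{a=1}^{p-1}a^{-1}\big(b_i - w^ab_iw^{-a}\big) \in kF.
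\]

Now fix $n \geq 4$. A sequence $\sigma$ in $\Sigma$ determines a point $P(\sigma) \in \Omega$, with coordinates $u_i = u(\sigma_i)$, $v_i = v(\sigma_i)$, and $\xi_a = \xi(\sigma_{n+a})$. If $E$ is a standard element of type $\nu \in \{0,1\}$, then $E(P(\sigma))z_\nu$ is the value of one of our multilinear maps on a fixed selection of terms of $\sigma$. Let $w_E$ be the corresponding word. For standard elements $E_0$ of type $0$ and $E_1,\ldots,E_n$ of type $1$, write
\[
\langle E_0,\ldots,E_n\rangle = D_0(w_{E_0})\,D_1(w_{E_1})\cdots D_n(w_{E_n}).
\]
In the notation of Proposition \ref{cycle}, our identity is
\[
f_n = \langle \xi_1\xi_2\xi_3,\,y_{12},\ldots,y_{n1}\rangle - \sum_l c_l\,\langle E_l,\,Y_{l,1},\ldots,Y_{l,n-3},\,\xi_1,\xi_2,\xi_3\rangle.
\]

\begin{proposition}\label{holds}
The element $f_n$ is an identity of the monomial representation of $\Lambda \wr H$.
\end{proposition}

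\begin{proof}
Take any homomorphism $F \to \Lambda \wr H$, and let $\sigma$ and $\iota$ be given by the first part of Proposition \ref{words} for the induced map $F_0 \to Q$. Write $P = P(\sigma)$. As $b_i$ is a law of $H$, it maps to a diagonal operator $\delta_i$.

Let $E$ be standard of type $\nu$, and set $h = \iota(z_\nu)$, so that $h^p = 1$. The word $w_E$ lies in $[F_0,F_0]$, and hence has trivial image in $C'$. Its image in $H$ is therefore $h^{E(P)}$. A conjugate of $\delta_i$ depends only on the image in $H$ of the conjugating element. It follows that $D_i(w_E)$ acts as
\[
\sum_{a=1}^{p-1}a^{-1}\big(\delta_i - h^{aE(P)}\delta_ih^{-aE(P)}\big) = E(P)\sum_{a=1}^{p-1}a^{-1}\big(\delta_i - h^a\delta_ih^{-a}\big).
\]
To see the equality, note that both sides vanish if $E(P) = 0$, and reindex the sum otherwise.

The sum on the right depends only on $i$ and $\nu$. Thus $\langle E_0,\ldots,E_n\rangle$ acts as the scalar $E_0(P)\cdots E_n(P)$ times an operator which is independent of $E_0,\ldots,E_n$. The scalars arising from the terms of $f_n$ sum to zero by Proposition \ref{cycle}.
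\end{proof}

\begin{proposition}\label{detect}
There is a linear functional $\Phi_n : kF \to k$ such that $\Phi_n(f_n) = 1$, and $\Phi_n$ vanishes on every identity of length $\leq n/2$ of the monomial representation.
\end{proposition}

\begin{proof}
Let $R = k[\gamma_0,\ldots,\gamma_n]/(\gamma_0^2,\ldots,\gamma_n^2)$. Put $\nu(0) = 0$, and $\nu(i) = 1$ for $i \geq 1$. For $P \in \Omega$, let $\sigma$ be the sequence with
\[
\sigma_i = (u_i,v_i,0) \quad (1 \leq i \leq n), \qquad \sigma_{n+a} = (0,0,\xi_a) \quad (1 \leq a \leq 3),
\]
and all other terms zero, so that $P(\sigma) = P$. We define $\psi_P : F \to R^\times \wr H$ as follows. It agrees with $\psi_\sigma$ on $F_0$, sends $c'$ to a fixed generator of $C'$, and sends $t_i$ to $1$ for $i > n$. For $0 \leq i \leq n$, it sends $t_i$ to the diagonal operator whose value at $(x,x') \in Q \times C'$ is
\[
\begin{cases} 1+\gamma_i\,\chi_{\nu(i)}(x) & \text{if $x' = 1$,}\\ 1 & \text{otherwise.}\end{cases}
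\]

For $g \in F$, apply $\psi_P(g)$ to the constant function $1$, and evaluate the result at the identity of $H$. Each occurrence of $t_i^{\pm1}$ in $g$ contributes the value of $\psi_P(t_i)^{\pm 1}$ at the image in $H$ of the preceding subword. The answer therefore has the form
\begin{equation}\label{coefficient}
\prod_{i=0}^n\big(1+\gamma_i\,\partial_ig(P)\big),
\end{equation}
which defines functions $\partial_ig$ on $\Omega$. The image of a subword in $C'$ does not depend on $P$. Hence $\partial_ig$ is a signed sum of functions $P \mapsto \chi_{\nu(i)}(\psi_\sigma(g'))$ with $g' \in F_0$. By the second part of Proposition \ref{words} and our choice of multilinear maps, $\partial_ig \in W_i$. We may therefore define
\[
\Phi_n(g) = \beta(\partial_0g,\ldots,\partial_ng),
\]
and extend linearly to $kF$.

Suppose that $\sum_{j=1}^r c_jg_j$ is an identity with $r \leq n/2$. By Lemma \ref{dense}, it acts as zero under every $\psi_P$. Taking the coefficient of $\prod_{i \in S}\gamma_i$ in (\ref{coefficient}), we find that $\sum_j c_j\prod_{i \in S}\partial_ig_j = 0$ for every $S \subseteq \{0,\ldots,n\}$. Proposition \ref{short} implies that $\Phi_n$ vanishes on this identity.

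It remains to compute $\Phi_n(f_n)$. The operator $\psi_P(b_i)$ is diagonal, and its value at $(x,1)$ is $1+\gamma_i\chi_{\nu(i)}(x)$. Since $\chi\circ\iota$ is the identity, it follows that for $E$ standard of type $\nu(i)$ and $0 \leq a \leq p-1$,
\[
\partial_i(w_E^ab_iw_E^{-a}) = aE, \qquad \partial_j(w_E^ab_iw_E^{-a}) = 0 \quad (j \neq i).
\]
Moreover, every $\partial_j$ is additive on products of laws of $H$, as these map to diagonal operators. Because $\sum_{a=1}^{p-1}a^{-1}(0-aE) = E$, multilinearity gives
\[
\Phi_n\langle E_0,\ldots,E_n\rangle = \beta(E_0,\ldots,E_n).
\]
The first term of $f_n$ now contributes $1$ by Lemma \ref{cut}. The other terms contribute $0$, since their first argument is a monomial in the $u_i$ and $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $r$, choose $n \geq \max(4,2r)$. Propositions \ref{holds} and \ref{detect} show that $f_n$ is an identity which does not belong to $I_r$. By Lemma \ref{length}, the representation is not finitely based.
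\end{proof}

\subsection{The Proof of Theorem \ref{indep}}

We have seen that $\Phi_n$ vanishes on the consequences of short identities. To finish, we check that it also vanishes on the consequences of the later $f_m$.

\begin{lemma}\label{long}
If $m > n$, then $\Phi_n$ vanishes on the fully invariant ideal generated by $f_m$.
\end{lemma}

\begin{proof}
Let $N \leq F$ be the subgroup of laws of $H$, and let $J$ be the augmentation ideal of $kN$. Every $D_i(w)$ lies in $J$, so $f_m \in J^{m+1}$. As $N$ is a fully invariant subgroup, $J^{m+1}kF$ is a fully invariant two-sided ideal. We show that $\Phi_n$ vanishes on it.

Make $k \oplus W_i$ into an algebra by declaring $W_i$ to be an ideal of square zero. Define a linear map
\[
\Psi : kF \to \bigotimes_{i=0}^n(k \oplus W_i), \qquad \Psi(g) = \bigotimes_{i=0}^n(1,\partial_ig).
\]
Then $\Phi_n$ factors through $\Psi$. Elements of $N$ map to diagonal operators under every $\psi_P$, and so $\Psi(gg') = \Psi(g)\Psi(g')$ for $g \in N$ and $g' \in F$. Furthermore, $\Psi(J)$ lies in the maximal ideal of the target, whose $(n+2)$-nd power is zero. Therefore $\Psi(J^{m+1}kF) = 0$.
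\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Choose $n_1 < n_2 < \cdots$ such that $n_1 \geq \max(4,2r)$, and $n_i$ is at least twice the length of $f_{n_j}$ whenever $j < i$. By Lemma \ref{length} and Proposition \ref{detect}, the functional $\Phi_{n_i}$ vanishes on the fully invariant ideal generated by $I_r$ and the $f_{n_j}$ with $j < i$. By Lemma \ref{long}, it also vanishes on the one generated by the $f_{n_j}$ with $j > i$. On the other hand, $\Phi_{n_i}(f_{n_i}) = 1$. Thus $\{f_{n_i}\}$ is the desired set, and its distinct subsets generate distinct fully invariant ideals together with $I_r$.
\end{proof}

\end{document}
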